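\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{opt}}
\newcommand{\MSF}{\mathrm{msf}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}

\title{A $1.612$-Approximation for the Multiple-Depot\\ Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the metric multiple-depot traveling salesman problem (MD-TSP), clients must be visited at minimum total cost by closed tours, each based at one of the given depots.
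For an unrestricted number of depots, the best published approximation ratio is $1+1/\sqrt2\approx1.707$, due to Zhao, Liu, and Xiao.
We give a deterministic polynomial-time $1.612$-approximation algorithm.
It starts from a doubled rooted spanning forest and repeatedly buys a closed walk that makes the remaining forest much cheaper.
The main difficulty is to find such a walk in an arbitrary metric, since it may need many vertices and may save edges of very different lengths.
We cut an optimal solution into paths on which arc length and distance agree up to a constant factor.
Each such path admits a hierarchical partition whose cells are described by constantly many balls, and a dynamic program over these cells matches the savings of the path up to a small loss.
The greedy solution is good when the initial forest is cheap, the primal-dual solution of Zhao, Liu, and Xiao is good when it is expensive, and the better of the two achieves the stated ratio.
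\end{abstract}

\section{Introduction}\label{sec:intro}
The metric traveling salesman problem (TSP) seeks a cheapest closed walk through all points of a finite metric space.
The algorithm of \citet{Chr76} and \citet{Ser78} approximates it within $3/2$, and the best known ratio $\alpha$ is only slightly smaller~\citep{KKO21}.
We refer to \citet{TV24} for an account of the area.

When vehicles are stationed at several locations, one obtains the metric multiple-depot TSP (MD-TSP).
Its input is a complete graph $G=(V,E,c)$ with metric costs $c$, whose vertices are split into a set $J$ of clients and a set $D$ of $k\geq1$ depots.
Every client must lie on a tour, every tour must return to the depot it left, and a depot need not be used.
The central question is how close to the TSP ratio one can get when $k$ is large.

Doubling a cheapest forest that joins all clients to depots gives ratio $2$~\citep{RSD07}.
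Replacing the second copy of the forest by a matching gives only $2-1/k$ for $k\geq2$~\citep{XXR11}, because a single optimal tour may contain an odd number of the vertices to be matched.

This parity obstacle can be removed in time exponential in $k$.
\citet{XR15} obtained ratio $3/2$ for fixed $k$, and \citet{TVZ22} obtained $\alpha+\eps$.
Fixed-parameter algorithms with ratios $3/2+\eps$ and $\alpha+\eps$ were given by \citet{DKM23} and \citet{ZSX26}, respectively.

For unrestricted $k$, the factor $2$ was first beaten by \citet{ZLX26}, whose two-speed primal-dual algorithm has ratio $1+1/\sqrt2$.
Since then, \citet{DLPV26} have reached $3/2$ for graphic metrics, and \citet{AR26} have extended the two-speed method to tours with prescribed distinct endpoints.
To our knowledge, no ratio below $1+1/\sqrt2$ has been published for the MD-TSP in general metrics.

\subsection{Our Results}
We give a deterministic polynomial-time $1.612$-approximation algorithm for the MD-TSP with any number of depots (Theorem~\ref{thm:main}).
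This closes about $46\%$ of the gap between $1+1/\sqrt2$ and $3/2$.
We do not reach $3/2$, which remains open, and the degree of our polynomial running time is very large.

Let $\OPT$ be the optimal cost, let $\MSF$ be the cost of a cheapest forest joining all clients to depots, and put $m=\MSF/\OPT$.
The algorithm of \citet{ZLX26} has ratio at most $3/2+\sqrt2(1-m)$.
For small $m$, they fall back on doubling the forest.
We show that the doubling ratio $2m$ can be replaced by $1+\ln(2m)+\eps$.
The two bounds cross near $m=0.921$, at a value below $1.6113$.

Our algorithm follows the relative greedy scheme of \citet{Zel96}, which was also used for tree augmentation by \citet{TZ21}.
The objects it buys are closed walks, which need no parity correction.
Completing a family of cycles by doubled edges is a familiar step in graphic instances; see \citet{DLPV26} for subcubic multiple-depot instances.
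To use it in general metrics, we prove the following statement (Lemma~\ref{lem:oracle}).
If the remaining forest costs $\Phi$, then one can find in polynomial time a closed walk that lowers this cost by at least $\Phi/\OPT-\eps$ per unit of its own cost.
Some optimal tour has such a rate by averaging, but finding a tour of this kind looks like an orienteering problem with a coverage objective.

The proof has three steps.
First, we cut the optimal tours into \emph{chord-arc} paths, and assign almost all of the savings to these paths in a local way.
Second, although the metric is arbitrary, a chord-arc path has a random hierarchical partition in which each cell is defined by constantly many balls and is entered constantly often.
Third, a dynamic program searches over all sets of this form, and gives each saving to at most one subproblem.
Ball carving followed by dynamic programming is known from approximation schemes for doubling metrics~\citep{Tal04,BGK16}.
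There, the partition is computed in advance from the whole input.
Here, it depends on an unknown path, so we must keep the descriptions of its cells short enough to enumerate.
We also use color coding~\citep{AYZ95} to keep track of logarithmically many savings at once.

\section{Preliminaries}\label{sec:prelim}
We assume that costs are rational and that $J\neq\emptyset$.
After merging vertices at distance zero, we may also assume that distinct vertices have positive distance.
We write $B(q,r)=\{v\in V:c(q,v)\leq r\}$ for a \emph{ball}.
The cost of a walk or multigraph counts edges with multiplicity, and $\uplus$ denotes the union of edge multisets.
A walk \emph{meets} a set if it has a vertex in that set.

\begin{definition}[The MD-TSP]
A \emph{tour} is a closed walk through a depot.
The MD-TSP asks for a collection $\T$ of tours that meets every client and has minimum total cost $c(\T)$.
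\end{definition}

Suppose that a multigraph on $V$ has only even degrees and has a depot in every component.
Taking Eulerian walks and shortcutting then gives a solution of no greater cost.
Shortcutting also lets us fix an optimal solution in which each client occurs exactly once and each tour visits a depot only at its start and end.

For a multigraph $H$ on $V$, let $\Phi(H)$ be the minimum cost of an edge set $\F$ such that every component of $H\uplus\F$ contains a depot.
This is a minimum spanning tree problem after contracting $H$ and identifying the depots.
If $H$ has no edges, then $\Phi(H)=\MSF$, and we have
\begin{equation}\label{eq:msf}
\MSF\leq\OPT\leq2\,\MSF .
\end{equation}

For $t\geq0$, let $\PP_t(H)$ be the partition of $V$ into the components of the graph formed by $H$, all edges between depots, and all edges of cost at most $t$.
Kruskal's algorithm shows that
\begin{equation}\label{eq:kruskal}
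\Phi(H)=\int_0^\infty\bigl(|\PP_t(H)|-1\bigr)\,dt .
\end{equation}
For a closed walk $C$, let $n_t(C)$ be the number of parts of $\PP_t(H)$ that it meets.
Adding $C$ merges exactly these parts, so
\begin{equation}\label{eq:drop}
\drop_H(C):=\Phi(H)-\Phi(H\uplus C)=\int_0^\infty\bigl(n_t(C)-1\bigr)\,dt .
\end{equation}

We use the following result as a black box.

\begin{lemma}[{\citealp[Lemma~5 and Theorem~1]{ZLX26}}]\label{lem:zlx}
In $O(|V|^3)$ time, one can compute a spanning forest $\F$ with one depot in each component, and a solution of cost at most $(3/2+\sqrt2)\,\OPT-\sqrt2\,c(\F)$.
\end{lemma}

Since $c(\F)\geq\MSF$, this solution costs at most $(3/2+\sqrt2)\,\OPT-\sqrt2\,\MSF$.

\section{A Relative Greedy Algorithm for the MD-TSP}\label{sec:algorithm}
Fix $\eps>0$ such that $Q=1/\eps$ is an integer of value at least $20$.
Algorithm~\ref{alg} maintains a union $H$ of closed walks, which need not contain depots.
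At any time, $H$ can be completed to a solution at additional cost $2\Phi(H)$.
A further walk is bought as long as it reduces the total.

\begin{algorithm}[ht]
\small
\caption{A relative greedy algorithm for the MD-TSP}\label{alg}
\textbf{Input:} An instance $G=(V,E,c)$ and a parameter $\eps$.\\
\textbf{Output:} A collection of tours meeting every client.
\begin{algorithmic}[1]
\State Set $H:=(V,\emptyset)$, and let $C$ be the closed walk constructed for $H$ in Section~\ref{sec:construction}.
\While{$\drop_H(C)>c(C)/2$}
\State Set $H:=H\uplus C$, and construct a new closed walk $C$ for $H$.
\EndWhile
\State Compute an edge set $\F$ attaining $\Phi(H)$, and shortcut $H\uplus\F\uplus\F$ to a solution $\T_1$.
\State Compute a solution $\T_2$ by Lemma~\ref{lem:zlx}.
\State \Return the cheaper of $\T_1$ and $\T_2$.
\end{algorithmic}
\end{algorithm}

\subsection{The Closed-Walk Construction}\label{sec:construction}
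Fix the current multigraph $H$.
The construction uses the constants
\[
\tau=700Q,\qquad M=448Q\tau,\qquad \Gamma=11QM .
\]

\emph{Items and prizes.}
We first discretize \eqref{eq:drop}.
Let $t_j=(1+\eps)^{j-1}\eps\,\MSF/|V|$ for $j\geq0$, and let $K$ be the least index with $t_K\geq\MSF$.
Then $K=O(Q\log(Q|V|))$.
An \emph{item} is a pair $(j,X)$, where $1\leq j\leq K$ and $X$ is a part of $\PP_{t_j}(H)$ that contains no depot.
Its \emph{scale} is $j$, and its \emph{prize} is
\[
p_j=t_j-t_{j-1}=\frac{\eps t_j}{1+\eps}.
\]
We write $p(I)$ for the total prize of a set $I$ of items.
We say that an item contains a vertex, or is met by a walk, if this holds for $X$.
For each such $X$, fix a representative $\rep(X)\in X$.
A vertex $a$ \emph{serves} $(j,X)$ if
\[
a\in X\quad\text{and}\quad c(a,\rep(X))\leq Kt_j .
\]

\emph{Levels.}
Let $\Delta_i=Kt_KM^{1-i}$ for $i\geq0$, and let $h$ be the least index with $4\Delta_h\leq t_1$.
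Then $h=O(\log(Q|V|))$.
For a scale $j$, let $i(j)\geq0$ be the largest $i$ with $\Delta_{i+1}\geq Kt_j$.
Thus,
\begin{equation}\label{eq:ij}
Kt_j\leq\Delta_{i(j)+1}\qquad\text{and}\qquad\Delta_{i(j)}<M^2Kt_j .
\end{equation}
At level $i\in\{0,\ldots,h\}$, scale $j$ is
\begin{itemize}
\item \emph{fine} if $i\leq i(j)$;
\item \emph{colored} if $i>i(j)$ and $t_j<4\Delta_i$;
\item \emph{inactive} if $t_j\geq4\Delta_i$.
\end{itemize}
As $i$ increases, each scale is first fine, then colored, and finally inactive.
It is fine at level $0$, colored at level $i(j)+1$, and inactive at level $h$.

\emph{Regions and colors.}
A \emph{region} is an intersection of at most $16Q$ sets, each of which is a ball or the complement of a ball.
In particular, $V$ is a region.
Let $Z=8Q^2M^2K$, and let $\mathcal{X}$ be a universal family of maps $\chi:V\to\{1,\ldots,Z\}$ of size $O(|V|^2)$~\citep{CW79}.
This means that two distinct vertices have the same image with probability at most $1/Z$ under a uniformly random $\chi\in\mathcal{X}$.
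Given $\chi$, the \emph{color} of $(j,X)$ is $\chi(\rep(X))$.

\emph{Owned sets.}
The dynamic program is run for each choice of $z\in V$, $\chi\in\mathcal{X}$, and $\mu\in\{\eps,2\eps,\ldots,1\}$.
An \emph{owned set} at level $i$ is specified by a region $R$ and, for every scale $j$ that is colored at level $i$, a set $\Lambda_j$ of at most
\[
b_{ij}=8Q\Delta_i/t_j
\]
colors.
It consists of the items $(j,X)$ with $z\notin X$ for which one of the following holds:
\begin{itemize}
\item $j$ is fine at level $i$, and $\rep(X)\in R$;
\item $j$ is colored at level $i$, the color of $(j,X)$ is in $\Lambda_j$, and some vertex of $R$ serves $(j,X)$.
\end{itemize}
Let $I_z$ be the owned set at level $0$ with region $V$.
It consists of all items not containing $z$.

\emph{The dynamic program.}
A \emph{state} $(i,I,\pi)$ consists of a level $i$, an owned set $I$ at that level, and a list $\pi$ of at most $\Gamma$ ordered pairs of vertices.
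The two vertices of a pair may coincide.
For each state, we store a \emph{value} and one $u$--$v$ walk for each pair $(u,v)$ in $\pi$.

At level $h$, each walk goes directly from $u$ to $v$, and the value is $-\mu\sum_{(u,v)\in\pi}c(u,v)$.

At a level $i<h$, a \emph{transition} chooses at most $\Gamma$ states at level $i+1$, called its \emph{children}.
Their owned sets must be pairwise disjoint subsets of $I$.
The transition also distributes the pairs of the children into sequences, one possibly empty sequence for each pair in $\pi$, using every child pair exactly once.
If $(u,v)$ receives the sequence $(u_1,v_1),\ldots,(u_s,v_s)$, then its walk consists of the stored walks of these pairs and the direct \emph{links} $uu_1,v_1u_2,\ldots,v_sv$.
For an empty sequence, the only link is $uv$.
The transition \emph{collects} each item of $I$ that belongs to no child's owned set and contains a vertex of some child pair.
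Its value is
\[
(\text{sum of the children's values})+(\text{prize of the collected items})-\mu\cdot(\text{cost of the links}).
\]
The state stores the value and the walks of a transition of maximum value.

Finally, for each $y\in V\setminus\{z\}$, we take the walk stored for the state $(0,I_z,((z,y)))$ and close it with the edge $yz$.
Among the closed walks obtained for all $z,y,\chi,\mu$, the construction returns one that maximizes $\drop_H(C)/c(C)$.

\subsection{Properties and Running Time}
The prizes approximate $\Phi(H)$ and never overestimate a drop.

\begin{lemma}\label{lem:prize}
The total prize of all items is at least $\Phi(H)-2\eps\,\OPT$.
Moreover, if $C$ is a closed walk through $z$, then the items of $I_z$ met by $C$ have total prize at most $\drop_H(C)$.
\end{lemma}
\begin{proof}
Let $W$ be the total prize.
There are $|\PP_{t_j}(H)|-1$ items of scale $j$.
The integrand in \eqref{eq:kruskal} is nonincreasing, and it vanishes for $t\geq t_K$ because $\Phi(H)\leq\MSF\leq t_K$.
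Since $t_{j+1}-t_j=(1+\eps)p_j$, we obtain
\[
\Phi(H)\leq|V|t_1+(1+\eps)W=\eps\,\MSF+(1+\eps)W .
\]
The first claim follows from $\Phi(H)\leq\MSF\leq\OPT$.

The walk $C$ meets at most $n_{t_j}(C)-1$ items of scale $j$ in $I_z$.
As $n_{t_j}(C)\leq n_t(C)$ for $t\in[t_{j-1},t_j]$, the second claim follows from \eqref{eq:drop}.
\end{proof}

\begin{lemma}\label{lem:sound}
The value of a state $(i,I,\pi)$ is at most the prize of the items of $I$ met by its stored walks, minus $\mu$ times the cost of these walks.
For fixed $\eps$, Algorithm~\ref{alg} runs in polynomial time.
\end{lemma}
\begin{proof}
\emph{(i) The values.}
The claim is clear at level $h$.
In a transition, the children's owned sets and the set of collected items are pairwise disjoint subsets of $I$, and every collected item is met.
The cost of the walks is the cost of the children's walks plus that of the links.
The claim follows by induction.

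\emph{(ii) The number of states.}
There are at most $|V|^2$ distinct balls, and hence $|V|^{O(Q)}$ regions.
If $j$ is colored at level $i$, then $1\leq b_{ij}\leq Z$ by \eqref{eq:ij}.
The number of choices for $\Lambda_j$ is therefore at most
\[
(eZ/b_{ij})^{b_{ij}}\leq\exp\bigl(2\sqrt{Zb_{ij}}\bigr),
\]
where we used $1+2\ln x\leq2x$ with $x=\sqrt{Z/b_{ij}}$.
For fixed $i$, the numbers $b_{ij}$ decrease geometrically in $j$ with ratio $1+\eps$.
Their square roots over the colored scales thus sum to $O(Q\sqrt Z)$.
So there are $\exp(O(QZ))$ choices for all the color sets together.
This is polynomial for fixed $\eps$, because then $Z=O(\log|V|)$.
Hence, the numbers of states and transitions are polynomial.
Inclusion and disjointness of owned sets are tested directly.

\emph{(iii) The remaining steps.}
The walks of a state have $\Gamma^{O(h)}$ edges in total, which is polynomial.
Each iteration of Algorithm~\ref{alg} has positive drop and therefore merges at least two parts of $\PP_0(H)$.
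So there are fewer than $|V|$ iterations.
\end{proof}

\section{The Analysis}\label{sec:analysis}
In Sections~\ref{sec:decompose}--\ref{sec:rate}, we fix $H$ and bound the quality of the constructed walk.
The paths and cells introduced there are used only in the proofs.
Section~\ref{sec:ratio} then derives the approximation ratio.

\subsection{Decomposing the Optimal Tours}\label{sec:decompose}
A path is \emph{chord-arc} if the cost of each subpath is at most $Q$ times the distance between the ends of that subpath.
For a path $P$ from $z(P)$ to $y(P)$, let $\hat c(P)=c(P)+c(y(P),z(P))$ be the cost of closing it.

\begin{lemma}\label{lem:decompose}
There are chord-arc paths $P$, each with at least two vertices and cost at most $\Delta_0$, and item sets $I_P\subseteq I_{z(P)}$, such that every item of $I_P$ is served by a vertex of $P$ and
\[
\sum_P\hat c(P)\leq\frac{1+\eps}{1-\eps}\,\OPT,\qquad\sum_Pp(I_P)\geq\Phi(H)-4\eps\,\OPT .
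\]
\end{lemma}
\begin{proof}
\emph{(i) The paths.}
Write each optimal tour as a sequence that starts and ends at its depot.
While the sequence contains a client, choose a contiguous subsequence $S=(v_0,\ldots,v_s)$ with $c(S)>Q\,c(v_0,v_s)$ and with $s$ as small as possible.
The whole sequence is a candidate, so $S$ exists, and $s\geq2$.
Call $S$ a \emph{segment}, record the path $P=(v_0,\ldots,v_{s-1})$, and delete the inner vertices $v_1,\ldots,v_{s-1}$ from the sequence.

The path $P$ is chord-arc by the minimality of $s$.
The triangle inequality gives
\[
\hat c(P)\leq c(S)+c(v_0,v_s)\leq(1+\eps)\,c(S).
\]
The deletion lowers the cost of the sequence by at least $(1-\eps)\,c(S)$, so
\begin{equation}\label{eq:segments}
\sum_Sc(S)\leq\frac{\OPT}{1-\eps}\leq2\,\OPT .
\end{equation}
This proves the bound on $\sum_P\hat c(P)$.
By \eqref{eq:msf}, it also gives $c(P)\leq4\,\MSF\leq\Delta_0$.

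\emph{(ii) The item sets.}
Each client is an inner vertex of exactly one segment.
The first vertex of a segment is either a depot or an inner vertex of a segment chosen later.

Fix an item $(j,X)$, and recall that $X$ contains only clients.
Start with $a_0=\rep(X)$.
Given $a_l\in X$, let $S_l$ be the segment that has $a_l$ as an inner vertex.
If the first vertex of $S_l$ is in $X$, call it $a_{l+1}$ and continue.
The process stops at some segment $S_s$ whose first vertex is not in $X$.
We have
\[
c(a_s,\rep(X))\leq c(S_0)+\cdots+c(S_{s-1}).
\]
If the right side is at most $Kt_j$, then $a_s$ serves $(j,X)$, and we put the item into $I_P$ for the path $P$ recorded with $S_s$.
Otherwise, we discard the item.

The segments $S_0,\ldots,S_{s-1}$ all have their first vertex in $X$.
So distinct items of the same scale use disjoint sets of such segments.
By \eqref{eq:segments}, at most $2\,\OPT/(Kt_j)$ items of scale $j$ are discarded.
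Since $p_j\leq\eps t_j$ and there are $K$ scales, the discarded prize is at most $2\eps\,\OPT$.
Lemma~\ref{lem:prize} completes the proof.
\end{proof}

\subsection{Partitioning Around a Chord-Arc Path}\label{sec:partition}
Fix a chord-arc path $P$ of cost at most $\Delta_0$.
Any set $U\subseteq V(P)$ of diameter at most $d$ lies on a subpath of cost at most $Qd$.
Therefore,
\begin{equation}\label{eq:packing}
|U|\leq Qd/r+1\quad\text{if the vertices of $U$ are pairwise more than $r$ apart.}
\end{equation}

\begin{lemma}\label{lem:partition}
There is a random family of regions, called \emph{cells}, at levels $0,\ldots,h$ with the following properties.
\begin{enumerate}
\item[(a)] The only cell at level $0$ is $V$.
The cells at a level $i\geq1$ are disjoint, cover $V(P)$, and have diameter at most $4\Delta_i$.
Each of them meets $P$ and lies in a cell at level $i-1$, called its \emph{parent}.
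\item[(b)] Each cell is the parent of at most $\Gamma$ cells and contains at most $\Gamma$ maximal subpaths of $P$.
\item[(c)] For $a\in V(P)$ and $i<h$, the level-$i$ cell containing $a$ includes $B(a,5\Delta_{i+1})$ with probability at least $1-\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $l=1,\ldots,h$, choose a maximal set of vertices of $P$ that are pairwise more than $\Delta_l$ apart.
These are the \emph{centers} at level $l$; centers at different levels are regarded as distinct.
Each center $q$ at level $l$ will receive a radius $\rho_q\in[\Delta_l,2\Delta_l]$, and we put $B_q=B(q,\rho_q)$.
A vertex $v$ is \emph{$r$-critical} for $q$ if $|c(q,v)-\rho_q|\leq r$.
If $r\leq\Delta_l$, this implies $c(q,v)\leq3\Delta_l$.
By \eqref{eq:packing}, at most $7Q$ centers at level $l$ lie within distance $3\Delta_l$ of any vertex.

\emph{(i) Choosing the radii.}
We process the levels in increasing order.
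A radius for a center $q$ at level $l$ is \emph{allowed} if it satisfies three conditions.
\begin{enumerate}
\item[(R1)] At most $\tau$ edges of $P$ have exactly one end in $B_q$.
\item[(R2)] For every $r\in(0,\Delta_l]$, any set of vertices of $P$ that are $r$-critical for $q$ and pairwise more than $r$ apart has size at most $\tau$.
\item[(R3)] No vertex of $P$ is $4\Delta_{l+1}$-critical both for $q$ and for a center at a level less than $l$.
\end{enumerate}
Suppose that all centers at levels less than $l$ have allowed radii.
Then
\begin{equation}\label{eq:old}
\text{each vertex of $P$ is $4\Delta_l$-critical for at most $7Q$ centers at levels less than $l$.}
\end{equation}
Indeed, two such centers at levels $l'<l''<l$ would violate (R3) at level $l''$.
So they all have the same level $l'$, and the bound follows since $4\Delta_l\leq\Delta_{l'}$.

We now show that the allowed radii for $q$ have measure at least $\Delta_l/2$.
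Let $P_q$ be the shortest subpath of $P$ that contains $V(P)\cap B(q,3\Delta_l)$.
Its cost is at most $6Q\Delta_l$.

For (R1), at most two edges outside $P_q$ can have an end in $B_q$.
An edge $uv$ of $P_q$ is cut by a set of radii of measure at most $c(u,v)$.
By Markov's inequality, (R1) fails on a set of measure at most $6Q\Delta_l/(\tau-2)\leq\Delta_l/8$.

For (R2), place the vertices of $P_q$ in $[0,c(P_q)]$ according to arc length.
Define $f$ on $[0,c(P_q)+\Delta_l]$ as follows: it equals $c(q,v)$ at the position of each vertex $v$, is linear between consecutive vertices, and is constant after the last one.
Then $f$ is $1$-Lipschitz.
Let $\nu(A)$ be the Lebesgue measure of $f^{-1}(A)$, so that $\nu(\mathbb{R})\leq7Q\Delta_l$.
Suppose that a radius $\rho$ violates (R2) for some $r$.
Each of the more than $\tau$ offending vertices lies on $P_q$, at some position $s$, and $f$ maps $[s,s+r)$ into $(\rho-2r,\rho+2r)$.
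These intervals are disjoint, so
\[
\frac{\nu\bigl((\rho-2r,\rho+2r)\bigr)}{4r}>\frac\tau4 .
\]
The Hardy--Littlewood maximal inequality states that the points at which some centered open interval has $\nu$-density greater than $\lambda$ have measure at most $3\nu(\mathbb{R})/\lambda$~\citep[Theorem~7.4]{Rud87}.
Hence, (R2) fails on a set of measure at most $84Q\Delta_l/\tau\leq\Delta_l/8$.

For (R3), let $r=4\Delta_{l+1}$.
If a vertex is $r$-critical for $q$ and for an earlier center $q'$, then the vertex $q$ is $4\Delta_l$-critical for $q'$.
By \eqref{eq:old}, there are at most $7Q$ such centers $q'$, and this list does not depend on $\rho_q$.
By (R2) for $q'$, there are at most $\tau$ vertices $u$ such that each vertex of $P$ that is $r$-critical for $q'$ lies within distance $r$ of one of them.
A radius violating (R3) is within $2r$ of one of the numbers $c(q,u)$.
So (R3) fails on a set of measure at most $7Q\cdot\tau\cdot4r=\Delta_l/4$.

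We choose each $\rho_q$ uniformly at random from its allowed radii.

\emph{(ii) The cells.}
Order the centers within each level, and let $A_q$ be $B_q$ minus the balls of the preceding centers at the same level.
The cells at level $i\geq1$ are the sets $R=A_{q_1}\cap\cdots\cap A_{q_i}$ that meet $P$, where $q_l$ is a center at level $l$.
The balls at each level cover $V(P)$, so (a) holds.

We verify that $R$ is a region.
It is the intersection of $B_{q_i}$ with other balls $B_{q'}$, or their complements, from levels at most $i$.
If the vertex $q_i$ is not $2\Delta_i$-critical for $q'$, then $B_{q_i}$ is contained in $B_{q'}$ or disjoint from it.
Since $R\neq\emptyset$, the constraint involving $B_{q'}$ is then redundant.
By \eqref{eq:old}, at most $7Q$ constraints from levels less than $i$ remain.
The remaining centers at level $i$, including $q_i$, lie within distance $4\Delta_i$ of $q_i$.
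There are at most $9Q$ of them by \eqref{eq:packing}.
Thus, $R$ is defined by at most $16Q$ balls.

An edge of $P$ with exactly one end in $R$ is cut by one of these balls.
By (R1), the cell contains at most $16Q\tau+1\leq\Gamma$ maximal subpaths.
Next, for any cell $R$ at a level $i\geq0$, the set $V(P)\cap R$ has diameter at most $4\Delta_i$.
A cell with parent $R$ is determined by its center at level $i+1$, which lies within distance $5\Delta_i$ of any fixed vertex of $V(P)\cap R$.
By \eqref{eq:packing}, there are at most $10QM+1\leq\Gamma$ such centers.
This proves (b).

\emph{(iii) The probability bound.}
Let $r=5\Delta_{i+1}$.
If $a$ is $r$-critical for no center at a level $l\leq i$, then all of $B(a,r)$ lies in the level-$i$ cell of $a$.
At level $l$, only the at most $7Q$ centers within distance $3\Delta_l$ of $a$ matter.
Conditioned on the earlier levels, $a$ is $r$-critical for each of them with probability at most $2r/(\Delta_l/2)$.
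The failure probability is therefore at most
\[
\sum_{l=1}^i\frac{28Qr}{\Delta_l}\leq\frac{56Qr}{\Delta_i}=\frac{280Q}{M}\leq\eps .\qedhere
\]
\end{proof}

\subsection{Bounding the Drop per Unit Cost}\label{sec:rate}
We now turn the cells into states of the dynamic program.

\begin{lemma}\label{lem:complete}
Let $P$ and $I_P$ be as in Lemma~\ref{lem:decompose}, and let $z=z(P)$ and $y=y(P)$.
There is a map $\chi\in\mathcal{X}$ such that, for every $\mu$, the state $(0,I_z,((z,y)))$ has value at least $(1-2\eps)\,p(I_P)-\mu\,c(P)$.
\end{lemma}
\begin{proof}
For each item of $I_P$, fix a vertex of $P$ that serves it, and call this vertex its \emph{contact}.
Choose the cells by Lemma~\ref{lem:partition}, and independently choose $\chi\in\mathcal{X}$ uniformly at random.

\emph{(i) Good items.}
Contacts of distinct items of scale $j$ lie in distinct parts of $\PP_{t_j}(H)$, so they are more than $t_j$ apart.
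Suppose that $j$ is not inactive at level $i$.
By \eqref{eq:packing}, the number of items of scale $j$ whose contacts lie in a given level-$i$ cell is at most
\begin{equation}\label{eq:contacts}
4Q\Delta_i/t_j+1\leq8Q\Delta_i/t_j=b_{ij} .
\end{equation}
Consider an item of $I_P$ with scale $j$ and contact $a$, and let $R$ be the cell at level $i(j)$ containing $a$.
The item is \emph{good} if both of the following hold.
\begin{enumerate}
\item[(G1)] $B(a,5\Delta_{i(j)+1})\subseteq R$.
\item[(G2)] No other item of $I_P$ with scale $j$ and contact in $R$ has the same color.
\end{enumerate}
Condition (G1) fails with probability at most $\eps$ by Lemma~\ref{lem:partition}(c).
By \eqref{eq:ij} and \eqref{eq:contacts}, condition (G2) fails with probability at most $8QM^2K/Z=\eps$.
We fix an outcome in which the good items have total prize at least $(1-2\eps)\,p(I_P)$.

\emph{(ii) A state for each cell.}
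Let $R$ be a cell at level $i$.
For each scale $j$ that is colored at level $i$, let $\Lambda_j(R)$ be the set of colors of the good items with scale $j$ and contact in $R$.
By \eqref{eq:contacts}, the region $R$ and these color sets specify an owned set $I(R)$.
Let $\pi(R)$ list the pairs of ends of the maximal subpaths of $P$ in $R$.
By Lemma~\ref{lem:partition}(b), $(i,I(R),\pi(R))$ is a state.
For $R=V$ at level $0$, it is the state in the statement.

Suppose that $i<h$.
We claim that the sets $I(R')$, for the cells $R'$ with parent $R$, are pairwise disjoint subsets of $I(R)$.
We check each scale $j$ separately.
If $j$ is inactive at level $i+1$, there is nothing to prove.
If it is fine at level $i+1$, the claim holds because the cells $R'$ are disjoint subsets of $R$.

Now let $j$ be colored at level $i+1$.
Then $i\geq i(j)$, so $R$ lies in a single cell at level $i(j)$.
By (G2), the sets $\Lambda_j(R')$ are pairwise disjoint, which proves disjointness.
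For inclusion, take $(j,X)\in I(R')$, served by a vertex $a'\in R'$.
If $i>i(j)$, then $j$ is also colored at level $i$.
Since $\Lambda_j(R')\subseteq\Lambda_j(R)$ and $a'\in R$, the item is in $I(R)$.
If $i=i(j)$, then $j$ is fine at level $i$.
As $\Lambda_j(R')\neq\emptyset$, some good item of scale $j$ has a contact $a\in R'$.
By \eqref{eq:ij},
\[
c(a,\rep(X))\leq c(a,a')+Kt_j\leq5\Delta_{i+1}.
\]
Condition (G1) gives $\rep(X)\in R$, so again $(j,X)\in I(R)$.
This proves the claim.

Each maximal subpath of $P$ in $R$ is a concatenation of maximal subpaths in the cells $R'$, joined by edges of $P$.
Hence, the states of the cells $R'$ are the children of a valid transition for the state of $R$.
Its links of positive cost are these joining edges.

\emph{(iii) The value.}
Every edge of $P$ is a link of exactly one of these transitions, or lies in a cell at level $h$.
At level $h$, going directly between the ends of a subpath costs no more than the subpath.
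So the total cost charged is at most $c(P)$.

It remains to show that every good item $(j,X)$ is collected.
Let $a$ be its contact, and let $i<h$ be the last level at which $j$ is colored.
Let $R$ and $R'$ be the cells containing $a$ at levels $i$ and $i+1$.
The item is in $I(R)$, because $a$ serves it and its color is in $\Lambda_j(R)$.
It is in no child's owned set, because $j$ is inactive at level $i+1$.
Moreover, $R'$ has diameter at most $4\Delta_{i+1}\leq t_j$, so $R'\subseteq X$.
Thus, $X$ contains the vertices of $\pi(R')$, and the transition for $R$ collects the item.

Each state stores a transition of maximum value, so the lemma follows by induction from level $h$ to level $0$.
\end{proof}

\begin{lemma}\label{lem:oracle}
The closed walk $C$ constructed for $H$ satisfies $\drop_H(C)/c(C)\geq\Phi(H)/\OPT-9\eps$.
\end{lemma}
\begin{proof}
Let $\gamma=\Phi(H)/\OPT\leq1$.
Drops are nonnegative, so we may assume that $\gamma>9\eps$.
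By Lemma~\ref{lem:decompose} and averaging, some path $P$ satisfies
\[
\frac{(1-2\eps)\,p(I_P)}{\hat c(P)}\geq\frac{(1-2\eps)(1-\eps)}{1+\eps}\,(\gamma-4\eps)\geq(1-4\eps)(\gamma-4\eps)\geq\gamma-8\eps .
\]
Let $\mu$ be the multiple of $\eps$ with $\gamma-9\eps\leq\mu<\gamma-8\eps$, and take $z$, $y$, and $\chi$ from Lemma~\ref{lem:complete}.
Let $C'$ be the closed walk obtained for these parameters.
By Lemmas~\ref{lem:prize}, \ref{lem:sound}, and~\ref{lem:complete},
\[
\drop_H(C')-\mu\,c(C')\geq(1-2\eps)\,p(I_P)-\mu\,\hat c(P)>0 .
\]
So $C'$ has drop per unit cost greater than $\mu$, and $C$ is at least as good.
\end{proof}

\subsection{Analyzing the Approximation Ratio}\label{sec:ratio}
Lemma~\ref{lem:oracle} allows us to apply the usual integral estimate for relative greedy algorithms.

\begin{lemma}\label{lem:greedy}
The solution $\T_1$ satisfies $c(\T_1)\leq\bigl(1+\ln(2\,\MSF/\OPT)+18\eps\bigr)\,\OPT$.
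\end{lemma}
\begin{proof}
Define the nonincreasing function
\[
g(\varphi)=\frac{1}{\max\{1/2,\ \varphi/\OPT-9\eps\}} .
\]
Suppose that an iteration buys $C$ and lowers $\Phi(H)$ from $\Phi'$ to $\Phi''$.
By the loop condition and Lemma~\ref{lem:oracle},
\[
c(C)\leq g(\Phi')(\Phi'-\Phi'')\leq\int_{\Phi''}^{\Phi'}g(\varphi)\,d\varphi .
\]
When the loop stops, Lemma~\ref{lem:oracle} gives $\Phi(H)/\OPT-9\eps\leq1/2$.
Hence, $g=2$ on $[0,\Phi(H)]$, and the two copies of $\F$ cost $\int_0^{\Phi(H)}g(\varphi)\,d\varphi$.
Adding these bounds and using $\MSF\geq\OPT/2$, we obtain
\[
c(\T_1)\leq\int_0^{\MSF+9\eps\,\OPT}g(\varphi)\,d\varphi=(1+18\eps)\,\OPT+\OPT\cdot\ln\frac{2\,\MSF}{\OPT}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time $1.612$-approximation algorithm for the metric MD-TSP in which the number of depots is part of the input.
\end{theorem}
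\begin{proof}
Run Algorithm~\ref{alg} with $\eps=1/30000$, and let $m=\MSF/\OPT$.
If $m\leq0.9213$, then Lemma~\ref{lem:greedy} gives
\[
c(\T_1)/\OPT\leq1+\ln1.8426+0.0006<1.612 .
\]
If $m>0.9213$, then Lemma~\ref{lem:zlx} gives
\[
c(\T_2)/\OPT\leq3/2+\sqrt2\,(1-m)<3/2+0.0787\sqrt2<1.612 .
\]
The running time is polynomial by Lemma~\ref{lem:sound}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have lowered the polynomial-time approximation ratio for the metric MD-TSP from $1+1/\sqrt2$ to $1.612$.
The main tool is a dynamic program that, in any metric, finds a closed walk whose forest savings per unit cost nearly match the average rate of an optimal solution.

Whether ratio $3/2$ is achievable in polynomial time remains open.
Our analysis is weakest when $\MSF\approx0.921\,\OPT$, and any improvement of Lemma~\ref{lem:zlx} in this range would improve the final ratio.
For example, a bound of $\frac52\,\OPT-\MSF$ would give ratio $1.595$.
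Reaching $3/2$ by the same combination would require a parity correction with no loss over $3/2$ whenever $\MSF/\OPT$ exceeds $\sqrt e/2\approx0.824$.

\end{document}
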